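# Optimum-width upward drawings of ordered trees: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedl proved that an order-preserving upward poly-line drawing of a tree with minimum width can be found in linear time. We give a short, self-contained proof of the full theorem. It rests on a formula: combine the optimum widths of the root's subtrees with the Horton–Strahler operation, once from the left and once from the right, and take the smaller result. The formula also gives the sharp bound $\log_2(n+1)$ on the width, which Biedl suspected.

## 1. The theorem and what is new

Let $T$ be a rooted ordered tree with $n$ nodes. A *drawing* is a planar poly-line drawing in which all nodes and bends have integer $x$-coordinates. *Column* $k$ is the line $x=k$. The *width* is the least number of consecutive columns that contain all nodes and bends. The $y$-axis points down, and we call $y$ the *depth*. If the depths are integers too, the *height* is the number of rows spanned.

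A drawing is *upward* if depth never decreases along an edge from parent to child, and *strictly upward* if it strictly increases. It is *order-preserving* if the edges to the children leave every node in the prescribed left-to-right order.

**Theorem (Biedl [1]).** *In linear time one can find a strictly upward order-preserving drawing of $T$ whose width is minimum among all upward order-preserving drawings. The root is in the top-left or top-right corner. One can choose to have either*

* *at most 3 bends per edge and height at most $2n-1$, or*
* *at most 1 bend per edge.*

**Previous work.** Chan [4] obtained width $O(\log n)$. Biedl gave a 2-approximation for straight-line drawings [2], and showed that for unordered trees the optimum width is the Horton–Strahler number [1, 3].

The only proof of the Theorem that I know is the original one [1, §§3–6]. It has four parts:

1. It defines a rank through "rank-witnesses", which must satisfy five conditions.
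2. It extracts such a witness from any drawing, using a lemma on bypassing curves that is proved by double induction and a $K_4$-minor argument.
3. It converts rank-witnesses into "corner-witnesses" through a six-way equivalence and two testing algorithms.
4. It builds a drawing from corner-witnesses. For the one-bend version it invokes the straightening theorems of [6, 7], and sketches why strict upwardness can be kept.

**What is new.** We replace both kinds of witness, their equivalence and the testing algorithms by one explicit recurrence (§2). The lower bound needs no topology beyond continuity and the intermediate value theorem (§3). The upper bound adds one child at a time to a list of vertices (§4). Both drawings are read off this list, with explicit coordinates and a single planarity check (§5). No outside result is used. Section 6, which is not needed for the Theorem, improves the bound $\log_2 n+1$ of [1] to $\log_2(n+1)$.

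**Borrowed ideas.** The two ways of adding a child in §4 correspond to Biedl's small and big children, and extend the stacking constructions of [4, 5]. Removing bends by moving vertices far down is suggested in [1]. The blocking effect in Lemma 1 is used on particular example trees in [1, 2]. Here it yields the whole lower bound.

## 2. The formula

For positive integers $a,b$, the Horton–Strahler operation is

$$a\oplus b=\begin{cases}\max(a,b)&\text{if } a\ne b,\\ a+1&\text{if } a=b.\end{cases}$$

Equivalently, for every integer $k$,

$$a\oplus b\le k\iff a\le k,\ b\le k,\text{ and at least one of these is strict.}\tag{1}$$

Put $w(T)=1$ if $T$ is a single node. Otherwise let the root $r$ have children $c_1,\dots,c_d$ from left to right, with subtrees $T_1,\dots,T_d$. Write $w_i=w(T_i)$ and define

$$L_1=w_1,\qquad L_i=L_{i-1}\oplus w_i,\qquad L(T)=L_d .$$

Define $R(T)$ in the same way from the reversed sequence $w_d,\dots,w_1$, and put

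$$\boxed{\,w(T)=\min\{L(T),R(T)\}.\,}$$

For example, the sequence $1,1,2$ gives $L=3$ and $R=2$. We prove that $w(T)$ is the optimum width.

By (1) and induction on $i$,

$$w_1,\dots,w_i\le k-1\quad\Longrightarrow\quad L_i\le k.\tag{2}$$

Mirroring a tree exchanges $L$ and $R$ and preserves $w$. This is the symmetry used below.

## 3. The lower bound

It suffices to treat strictly upward drawings. Given an upward drawing, move every node and bend down by $\varepsilon$ times the number of segments between it and the root. Every segment now descends strictly, and the width is unchanged. For small $\varepsilon>0$, disjoint segments stay disjoint, and segments with a common end keep their order around it.

Fix a strictly upward order-preserving drawing in columns $1,\dots,W$. *Branch $i$* is the drawing of $T_i$ together with the edge $rc_i$, without the point $r$.

**Lemma 1.** *Let $Q$ be the path in the drawing from $r$ to a point of branch $j$ in column 1. If $Q$ lies in $x\le b$, then branches $1,\dots,j-1$ lie in $x<b$.*

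*Proof.* Let $P$ be the path from $r$ to a point $z$ of an earlier branch. Along both $P$ and $Q$, the $x$-coordinate is a continuous function of depth. Just below $r$, the path $P$ is strictly left of $Q$. They do not meet again, so this remains true at every depth that both reach. Hence $P$ does not reach the depth at which $Q$ ends, since nothing lies left of column 1. So $Q$ has a point at the depth of $z$, and this point is strictly right of $z$. ∎

**Lemma 2.** *$W\ge w(T)$.*

*Proof.* We use induction on $T$, the case of a single node being trivial. By induction the drawing of each $T_i$ has width at least $w_i$. In particular $w_i\le W$.

*Case 1: $r$ is in column 1 or column $W$.* By symmetry assume column 1. Let $m_i$ be the largest $x$-coordinate in branches $1,\dots,i$. We show by induction on $i$ that $L_i\le m_i$, which gives $L(T)\le W$.

Clearly $w_i\le m_i$, which settles $i=1$. For $i>1$ we also have $L_{i-1}\le m_{i-1}\le m_i$. If $w_i=m_i$, then $T_i$ must touch column 1, and Lemma 1 gives $m_{i-1}<m_i$. So one of $L_{i-1}$ and $w_i$ is less than $m_i$, and $L_i\le m_i$ by (1).

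*Case 2: $r$ is in neither of these columns.* If all $w_i\le W-1$, then $L(T)\le W$ by (2). Otherwise some $w_j=W$, so $T_j$ touches both column 1 and column $W$. By Lemma 1 and its mirror image, the earlier branches avoid column $W$ and the later ones avoid column 1. Thus $w_i\le W-1$ for all $i\ne j$.

Walk from $r$ towards a point of $T_j$ in column 1, and stop at the first node or bend that lies in column 1 or column $W$. By symmetry assume it lies in column 1. The path walked then lies in $x\le W-1$, so Lemma 1 gives $w_i\le W-2$ for all $i<j$.

By (2), $L_i\le W-1$ for all $i<j$. By (1), we get $L_j\le W$, and then $L_i\le W$ for all $i>j$. ∎

## 4. Listing the vertices

A *layout* of $T$ consists of:

* an ordered tree $T'$, obtained from $T$ by subdividing some edges once each, none of which ends in a leaf;
* a list of the vertices of $T'$ in which parents precede their children;
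* a column $x(v)$ for every vertex $v$ of $T'$.

We write edges with the parent first. An edge $u'v'$ *passes* the vertices listed strictly between $u'$ and $v'$. Whenever $u'v'$ passes a vertex $v$ with parent $u$, we require:

* **(A)** If $u'\neq u$, then $x(u')$ is outside the closed interval between $x(u)$ and $x(v)$.
* **(B)** If $u'=u$, then $x(v)>x(u)$ when $v$ is right of $v'$ in the order of children, and $x(v)<x(u)$ when $v$ is left of $v'$.

The list will be the top-to-bottom order of the vertices. Think of each edge as running down its parent's column and turning towards the child at the last moment.

**Lemma 3.** *In linear time one can find a layout of $T$ in columns $1,\dots,w(T)$ with the root in column 1 or column $w(T)$.*

*Proof.* We use induction on $T$, the case of a single node being trivial. By symmetry assume $w(T)=L(T)$. Let $B_i$ be the list of a layout of $T_i$ in $w_i$ consecutive columns. It begins with $c_i$.

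Put $r$ in column 1. We add $T_1,\dots,T_d$ in turn, so that after step $i$ we have a layout in columns $1,\dots,L_i$.

Start with the list $r,B_1$, with $B_1$ in columns $1,\dots,w_1$. The edge $rc_1$ passes nothing, so this is a layout. For $i>1$, let $r,A$ be the current list. There are two cases.

```
    w_i < L_i               w_i = L_i

    r                       r
    |--[ B_i ]              |----------s
    |                       |          |
    [    A   ]              [   A   ]  |
                            [   B_i    ]
```

*If $w_i<L_i$,* use the list $r,B_i,A$, with $B_i$ in columns $2,\dots,w_i+1$. The only new passings are those of the vertices of $B_i$ by the edges from $r$ into $A$. All of $B_i$ is right of column $x(r)=1$. So (B) holds for $c_i$, and (A) holds for the other vertices of $B_i$.

*If $w_i=L_i$,* then $L_{i-1}<L_i$ by (1). In particular $w_i\ge2$, so $c_i$ is not a leaf. Subdivide $rc_i$ by a vertex $s$ in column $L_i$. Use the list $r,s,A,B_i$, with $B_i$ in columns $1,\dots,w_i$. There are two kinds of new passings:

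* The edges from $r$ into $A$ pass $s$. Here (B) holds because $x(s)>1$.
* The edge $sc_i$ passes the vertices of $A$. Here (A) holds because these vertices and their parents lie in columns at most $L_{i-1}<x(s)$.

For the running time, first compute the numbers of §2 bottom-up. Then run the construction recursively, telling each call which interval of columns to use and concatenating linked lists. A node with $d$ children costs $O(d+1)$ time. ∎

## 5. From the list to the two drawings

Take the layout from Lemma 3, with list $v_0,v_1,\dots$, and put $W=w(T)$. We place $v_j$ at $(x(v_j),y_j)$, choosing the depths and edges in one of two ways. Call a non-root vertex *lowest* if it is listed after all its siblings. By (B), a non-root vertex that is not lowest is not in its parent's column.

**Tall drawing.** Put $y_j=2^{Wj}$ and draw every edge of $T'$ straight.

**Short drawing.** Put $y_0=0$. For $j\geq1$, let $u$ be the parent of $v_j$.

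* If $v_j$ is lowest, put $y_j=y_{j-1}+1$. Give $uv_j$ a bend at $(x(u),\,y_j-1)$, unless this point is $u$ itself.
* Otherwise put $y_j=y_{j-1}+2$. Give $uv_j$ a bend at $(x(u)\pm1,\,y_j-1)$, on the side of $u$ where $v_j$ lies.

In both drawings, every edge $uv_j$ of $T'$ has the following properties.

* **(i)** It descends strictly, and $x$ is weakly monotone along it.
* **(ii)** Its part at depth at most $y_{j-1}$ lies on its first segment, at horizontal distance less than 1 from $u$.
* **(iii)** If $v_j$ is not lowest, its first segment reaches a column other than $x(u)$.

All of this is immediate, except (ii) in the tall drawing. There the horizontal distance is at most

$$(W-1)\,\frac{y_{j-1}-y(u)}{y_j-y(u)}\le (W-1)\,\frac{y_{j-1}}{y_j}=\frac{W-1}{2^W}<1 .$$

**Lemma 4.** *Both drawings are planar and order-preserving.*

*Proof.* Take two edges $uv$ and $u'v'$, with $v$ listed before $v'$. If $u'v'$ does not pass $v$, then $u'$ equals $v$ or lies deeper than $v$. By (i), the edges then share at most the end $v=u'$.

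So suppose $u'v'$ passes $v$. Only the part $S$ of $u'v'$ at depth at most $y(v)$ can meet $uv$. By (ii), $S$ is a segment starting at $u'$ and staying at distance less than 1 from column $x(u')$.

If $u'\ne u$, then by (A) and (i) the edge $uv$ stays at distance at least 1 from that column. So the edges are disjoint.

If $u'=u$, assume by symmetry that $v$ is right of $v'$ in the order of children. Then $x(v)>x(u)$ by (B), and $v$ is not lowest. By (i) and (iii), the first segment of $uv$ reaches column $x(u)+1$, and from there on the edge stays in $x\ge x(u)+1$. Meanwhile $S$ stays in $x<x(u)+1$ all the way down to depth $y(v)$. Hence $uv$ leaves $u$ strictly to the right of $uv'$, as the order requires, and the two edges meet only at $u$. ∎

**Proof of the Theorem.** Regard the subdivision vertices as bends. By (i) and Lemma 4, we have two strictly upward order-preserving drawings of $T$ in columns $1,\dots,w(T)$. Their width is optimal by §3. The root is topmost and lies in an extreme column, so it is in a top corner.

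Each edge of $T$ consists of at most two edges of $T'$. It therefore has at most one bend in the tall drawing, and at most three in the short drawing.

Let $T$ have $\ell$ leaves. At most $n-\ell$ edges are subdivided, so $T'$ has at most $2n-\ell$ vertices. The short drawing has one row per vertex, and one extra row for each non-root vertex that is not lowest. A vertex with $d\ge 1$ children has $d-1$ such children, and these numbers sum to $\ell-1$. So the height is at most $(2n-\ell)+(\ell-1)=2n-1$.

Given the layout, each coordinate takes $O(1)$ arithmetic operations, so the total time is linear. ∎

As in [1], no polynomial height is claimed for the one-bend drawing. Its depths are powers of two, so they can be output exactly by their $O(\log n)$-bit exponents. In that form, the algorithm uses only $O(\log n)$-bit integers.

## 6. The sharp bound on the width

Biedl [1, Appendix D] proved that a tree of optimum width $W$ has at least $2^{W-1}$ nodes, and suspected that it has at least $2^W-1$. The formula confirms this.

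**Corollary.** *Every ordered tree with $n$ nodes has $w(T)\le\log_2(n+1)$. Equality holds for complete binary trees.*

*Proof.* We show $n\ge2^{w(T)}-1$ by induction, the case of a single node being trivial. Let $M=\max_i w_i$. If $w(T)\le M$, apply induction to a subtree with $w_i=M$. Otherwise $L(T)=R(T)=M+1$ by (2). If two subtrees have $w_i=M$, then $n\ge1+2(2^M-1)=2^{M+1}-1$.

So suppose that $w_j=M$ for exactly one $j$. If $j=1$ or $L_{j-1}<M$, then (1) gives $L(T)\le M$, a contradiction. Hence $j>1$ and $L_{j-1}\ge M$, although $w_1,\dots,w_{j-1}\le M-1$. There must then be at least two of these numbers, and by (2) one of them equals $M-1$.

Thus $T_1,\dots,T_{j-1}$ together have at least $(2^{M-1}-1)+1=2^{M-1}$ nodes. By symmetry so do $T_{j+1},\dots,T_d$. Therefore $n\ge1+(2^M-1)+2\cdot2^{M-1}=2^{M+1}$.

Finally, since $a\oplus a=a+1$, the complete binary tree with $2^h-1$ nodes has $w=h$. ∎
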